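\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Quantitative Helly-type theorems via one extremal choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that finitely many closed convex sets in $\R^d$ intersect in a convex body $K$. We give a one-page proof that some $2d$ or fewer of them have an intersection of volume at most $(ed)^d \vol K$ and of diameter at most $2d \diam K$. This contains the theorem of Almendra-Hern\'andez, Ambrus and Kendall, in which the factors are $(cd)^{3d/2}$ and $2d^2$. The proof maximizes a determinant divided by an integral, and it takes from convex geometry only the separation theorem and Helly's theorem. A short supplement based on John's theorem shows that the same subfamily attains the optimal order $(cd)^{d/2}$ for the volume.
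\end{abstract}

\maketitle

\section{History and results}

By Helly's theorem \cite{H23}, if finitely many convex sets in $\R^d$ have no point in common, then this is already true of some $d+1$ or fewer of them. B\'ar\'any, Katchalski and Pach \cite{BKP82} discovered that a small intersection is also witnessed by few sets. If the intersection is a convex body $K$ (a compact convex set with interior points), then a subfamily of size at most $2d$ has an intersection of volume at most $v(d)\vol K$, and a subfamily of size at most $2d$ has an intersection of diameter at most $\delta(d) \diam K$. Here $v(d)$ and $\delta(d)$ denote the best factors depending on $d$ alone.

Concerning the volume, Nasz\'odi \cite{N16} showed that $v(d)$ lies between $(c_1 d)^{d/2}$ and $(c_2 d)^{2d}$, and Brazitikos \cite{B17} lowered the upper bound to $(cd)^{3d/2}$. Throughout, $c, c_1, c_2$ are positive absolute constants. Concerning the diameter, Brazitikos \cite{B18} obtained $\delta(d) \le cd^{11/2}$, and Ivanov and Nasz\'odi \cite{IN22} proved $c\sqrt d \le \delta(d) \le (2d)^3$.

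Almendra-Hern\'andez, Ambrus and Kendall \cite[Theorem 4]{AAK} then found a single subfamily which achieves the factor $(cd)^{3d/2}$ for the volume and $2d^2$ for the diameter. They reduce to halfspaces, move $K$ to John's position, and apply a sparse approximation theorem to the polar of $K$. Their volume estimate further requires the Dvoretzky--Rogers lemma and the Blaschke--Santal\'o inequality.

Very recently, Chang \cite{C26} reported formally verified proofs, found with an AI model, of two stronger estimates. One is a quantitative Steinitz theorem with radius $1/(2d+1)$, which gives $\delta(d) \le cd$ by polarity; its proof uses Berwald's moment inequality. The other is $v(d) \le (32e^3\sqrt d)^d$; its proof selects among the contact points of the John ellipsoid. The two proofs need not select the same sets.

The purpose of this note is to prove the theorem of \cite{AAK} without any of these tools. We make one extremal choice, and it produces a simplex that controls volume and diameter together. Write $[n] = \{1,\dots,n\}$, and $K_\sigma = \bigcap_{j\in\sigma} K_j$ for $\sigma \subseteq [n]$.

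\begin{theorem}\label{thm:simplex}
Let $K_1,\dots,K_n \subseteq \R^d$ be closed convex sets whose intersection $K$ is a convex body. Then there are a set $\sigma\subseteq[n]$ with $|\sigma|\le 2d$, a point $w \in \R^d$, and vectors $u_1,\dots,u_d \in K-K$ such that
\[
K_\sigma \subseteq w + d\,\conv\{0,u_1,\dots,u_d\}.
\]
\end{theorem}

The Helly-type theorem follows in a few lines. Since $(ed)^d \le (ed)^{3d/2}$ and $2d \le 2d^2$, it contains \cite[Theorem 4]{AAK} in every dimension.

\begin{theorem}\label{thm:main}
Under the same assumptions, the set $\sigma$ of Theorem~\ref{thm:simplex} satisfies
\[
\vol K_\sigma \le (ed)^d \vol K \quad\text{and}\quad \diam K_\sigma \le 2d \diam K.
\]
\end{theorem}

We add two complements, neither of which is needed for Theorem~\ref{thm:main}. First, if John's theorem is allowed, then Chang's volume bound can be recovered, with a smaller constant, for the subfamily that already gives the diameter bound.

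\begin{theorem}\label{thm:sharp}
The set $\sigma$ constructed in the proof of Theorem~\ref{thm:simplex} also satisfies
\[
\vol K_\sigma \le (4e^2\sqrt d)^d \vol K.
\]
\end{theorem}

Second, our route bypasses the sparse approximation theorem \cite[Theorem 1]{AAK}. As that result has independent interest, we include a proof. For this statement we claim no new method: we only condense the argument of \cite{AAK} into one identity.

\begin{theorem}[\cite{AAK}]\label{thm:sparse}
If a convex polytope $Q\subset\R^d$ satisfies $Q \subseteq -\lambda Q$ with $\lambda>0$, then $Q\subseteq -(\lambda+2)d\,Q'$, where $Q'$ is the convex hull of at most $2d$ suitable vertices of $Q$.
\end{theorem}

We close the section by recording what is borrowed. The scheme of taking $d$ constraints with a large determinant and closing them off with $d$ more is that of \cite{N16} and \cite{AAK}; see also \cite{IN22}. Exchanging one vector of a maximal determinant is the classical proof of Auerbach's lemma. Inequality \eqref{eq:dilate} below is a weighted form of a standard argument for the inclusion $K \subseteq -dK$ for bodies with centroid at the origin.

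The closest work is \cite{C26}. There, too, the selected intersection is enclosed in a simplex, and in the volume argument the first $d$ halfspaces are chosen through a determinant of weighted normals. Our comparison rests on the account in the main text of \cite{C26}, not on its detailed proofs, so we claim no priority for the functional \eqref{eq:Phi}. The orders of magnitude of our bounds are not new either. What we offer is an elementary proof in which one selection serves both problems. For related results with larger subfamilies or with colors, see Friedland \cite{F26} and Ivanov \cite{I26}.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $\A$ be the set of affine functions on $\R^d$, other than the zero function, that are non-negative on at least one of the sets $K_j$. Each of them is positive in the interior of $K$, and by the separation theorem,
\begin{equation}\label{eq:K}
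K = \{x \in \R^d : g(x)\ge 0 \text{ for all } g\in\A\}.
\end{equation}
Choose $f_1,\dots,f_d\in\A$ maximizing
\begin{equation}\label{eq:Phi}
\Phi(f_1,\dots,f_d) = \frac{|\det(\nabla f_1,\dots,\nabla f_d)|}{\int_K f_1\cdots f_d}.
\end{equation}
The maximum exists because $\Phi$ is continuous and unchanged by positive scaling of each $f_i$, and the members of $\A$ with coefficient vector of length one form a compact set. The maximum is positive, for if the gradients did not span $\R^d$, then by \eqref{eq:K} the body $K$ would contain a line.

The assertion is affine invariant, and an affine change of coordinates only multiplies $\Phi$ by a constant. Hence we may assume that $f_i(x)=x_i$, so that $K$ lies in the non-negative orthant. Put
\[
P(x)=x_1\cdots x_d, \qquad P_i(x)=\prod_{j\ne i}x_j .
\]
Stretching the $i$th coordinate by a factor $s>0$ multiplies $\int_K P/\int_K P_i$ by $s$ and preserves the other $d-1$ such ratios. So we may also assume that
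\begin{equation}\label{eq:normal}
\int_K P_1=\dots=\int_K P_d=\int_K P =: m .
\end{equation}

We first show that $2e_i \in K-K$, where $e_1,\dots,e_d$ is the standard basis. Let $z_i=\frac1m\int_K xP_i(x)\,dx$ be the centroid of $K$ with respect to the weight $P_i$. Every $g\in\A$ is affine, so $\int_K gP_i=m\,g(z_i)$. Replacing $f_i$ by $g$ cannot increase $\Phi$, which means that
\[
\frac{|\langle\nabla g,e_i\rangle|}{m\,g(z_i)}\le\frac1m .
\]
Thus $g(z_i\pm e_i)=g(z_i)\pm\langle\nabla g,e_i\rangle\ge0$ for all $g\in\A$. By \eqref{eq:K}, both points $z_i\pm e_i$ lie in $K$.

Next, let $y\in K$ and $t>0$. By convexity $K+ty\subseteq(1+t)K$. Since $P$ is non-negative on the orthant and homogeneous of degree $d$,
\begin{equation}\label{eq:dilate}
\int_K P(x+ty)\,dx\le\int_{(1+t)K}P=(1+t)^{2d}m .
\end{equation}
By \eqref{eq:normal}, the left-hand side equals $m+tm(y_1+\dots+y_d)+O(t^2)$. Comparing the linear terms as $t \to 0$ gives $y_1+\dots+y_d\le2d$.

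Consequently, the halfspace $H=\{x: x_1+\dots+x_d>2d\}$ and the sets $K_1,\dots,K_n$ have no common point. By Helly's theorem, some $d+1$ or fewer of these sets have no common point, and $H$ is among them because $K\neq\emptyset$. So the intersection of at most $d$ of the $K_j$ misses $H$. Add to them, for each $i\in[d]$, a set $K_j$ on which $f_i(x)=x_i$ is non-negative. The resulting index set $\sigma$ has at most $2d$ elements, and
\[
K_\sigma\subseteq\Big\{x : x_1,\dots,x_d\ge0,\ \sum_{i=1}^d x_i\le2d\Big\}
= d\,\conv\{0,2e_1,\dots,2e_d\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=w+d\conv\{0,u_1,\dots,u_d\}$. As $|u_i|\le\diam K$, every point of $S$ is within $d\diam K$ of $w$. Hence $\diam K_\sigma\le 2d\diam K$.

For each $i$, the body $K$ contains a translate $L_i$ of the segment $[0,u_i]$. By convexity it contains the parallelotope $\frac1d(L_1+\dots+L_d)$, whose volume is $d^{-d}|\det(u_1,\dots,u_d)|$. Since $d^d/d!\le e^d$,
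\[
\vol K_\sigma\le\vol S=\frac{d^d}{d!}\,|\det(u_1,\dots,u_d)|\le(ed)^d\vol K. \qedhere
\]
\end{proof}

This completes the proof of the Helly-type theorem. We turn to the two complements.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $M$ be the maximum of $\Phi$ and let $S \supseteq K_\sigma$ be the simplex constructed above. In the coordinates of the proof of Theorem~\ref{thm:simplex}, we have $M=1/m$ and $\vol S=(2d)^d/d!\le(2e)^d$.

By \eqref{eq:normal}, the function $dP-\sum_i P_i$ has integral zero over $K$, so it is non-negative at some interior point $y$. There $\sum_i 1/y_i\le d$, and the AM--GM inequality gives $P(y)\ge1$. Thus $P(x+y)\ge1$ for all $x \in K$, and \eqref{eq:dilate} with $t=1$ yields $\vol K\le4^dm$. Therefore
\begin{equation}\label{eq:invariant}
M \cdot \vol K \cdot \vol S\le(8e)^d .
\end{equation}
An affine map with determinant $D$ divides $M$ by $D^2$, so \eqref{eq:invariant} holds in every affine position.

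By John's theorem (\cite{J48}; see \cite[Theorem 3.1]{B97}), there is an affine position in which $K$ contains the unit ball $B^d$, and there are unit vectors $p_1,\dots,p_N \in \partial K$ and numbers $\alpha_k>0$ with
\[
\sum_{k=1}^N\alpha_kp_k=0,\qquad\sum_{k=1}^N\alpha_k\,p_k\otimes p_k=I_d .
\]
Each $p_k$ is a boundary point of some $K_j$. A hyperplane supporting $K_j$ at $p_k$ is tangent to $B^d$, so $g_k(x)=1-\langle p_k,x\rangle$ belongs to $\A$. Taking traces gives $\sum_k \alpha_k=d$, and hence $\sum_k\alpha_kg_k\equiv d$.

Let $\tau$ run over the $d$-element subsets of $[N]$, and put $D_\tau=|\det(p_k)_{k\in\tau}|$. Since the $p_k$ are unit vectors, $D_\tau^2\le D_\tau\le M\int_K\prod_{k\in\tau}g_k$. By the Cauchy--Binet formula,
\[
1=\sum_\tau D_\tau^2\prod_{k\in\tau}\alpha_k
\le M\int_K\sum_\tau\prod_{k\in\tau}\alpha_kg_k
\le \frac{M}{d!}\int_K\Big(\sum_k\alpha_kg_k\Big)^d
\le e^dM\vol K .
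\]
Together with \eqref{eq:invariant}, this gives $\vol S\le(8e^2)^d$. Finally, $K \supseteq B^d$ contains a cube of side $2/\sqrt d$, so $\vol S\le(4e^2\sqrt d)^d\vol K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If $x\in Q$, then $-x/\lambda\in Q$; in particular $0\in Q$. Suppose first that $\dim Q=d$, and choose vertices $v_1,\dots,v_d$ maximizing $|\det(v_1,\dots,v_d)|$. By Cramer's rule, every vertex of $Q$, and hence every $x\in Q$, has the form $\sum_i\beta_iv_i$ with $|\beta_i|\le1$.

The point $y=-\frac1{\lambda d}\sum_i v_i$ lies in $Q$. The ray from $v_1$ through $y$ leaves $Q$ at a point of some facet, which by Carath\'eodory's theorem is a convex combination of at most $d$ vertices. Let $Q'$ be the convex hull of these vertices and $v_1,\dots,v_d$. Then $y\in Q'$, and for $x \in Q$,
\[
-x=\lambda d\,y+\sum_{i=1}^d(1-\beta_i)v_i .
\]
The coefficients are non-negative, and their sum is positive and at most $(\lambda+2)d$. The case $x=0$ shows that $0\in Q'$, and then $-x\in(\lambda+2)d\,Q'$ for every $x \in Q$.

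If $0<\dim Q<d$, apply this argument in the linear span of $Q$; the factor may then be enlarged because $0\in Q'$. The case $Q=\{0\}$ is trivial.
\end{proof}

\noindent
{\em Remark.}
The factor $d$ in Theorem~\ref{thm:simplex} has the right order. Suppose that a centrally symmetric body $K$ lies in $w+r\conv\{0,u_1,\dots,u_d\}$, with $r>0$ and $u_i\in K-K$. In the coordinate system with origin $w$ and basis $u_1,\dots,u_d$, each coordinate is non-negative on $K$ and varies there by at least $1$. At the center of $K$ all coordinates are therefore at least $1/2$, which forces $r\ge d/2$. Thus the bound $\delta(d)\le c\sqrt d$ conjectured in \cite{BKP82} cannot be reached by improving this factor alone.

\begin{thebibliography}{99}

\bibitem{AAK}
V.~H. Almendra-Hern\'andez, G.~Ambrus and M.~Kendall,
\emph{Quantitative Helly-type theorems via sparse approximation},
Discrete Comput. Geom. (2022); arXiv:2108.05745.

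\bibitem{B97}
K.~Ball,
\emph{An elementary introduction to modern convex geometry},
in: Flavors of Geometry, MSRI Publ. 31, Cambridge Univ. Press, 1997, 1--58.

\bibitem{BKP82}
I.~B\'ar\'any, M.~Katchalski and J.~Pach,
\emph{Quantitative Helly-type theorems},
Proc. Amer. Math. Soc. \textbf{86} (1982), 109--114.

\bibitem{B17}
S.~Brazitikos,
\emph{Brascamp--Lieb inequality and quantitative versions of Helly's theorem},
Mathematika \textbf{63} (2017), 272--291.

\bibitem{B18}
S.~Brazitikos,
\emph{Polynomial estimates towards a sharp Helly-type theorem for the diameter of convex sets},
Bull. Hellenic Math. Soc. \textbf{62} (2018), 19--25.

\bibitem{C26}
J.~Chang,
\emph{Beyond solution scores: formally verified mathematics from records of unsuccessful AI searches},
arXiv:2612.35106 (2026).

\bibitem{F26}
O.~Friedland,
\emph{Variational sparsification, functional Helly theorems, and distance to the cube},
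arXiv:2610.36917 (2026).

\bibitem{H23}
E.~Helly,
\emph{\"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten},
Jahresber. Deutsch. Math.-Verein. \textbf{32} (1923), 175--176.

\bibitem{I26}
G.~Ivanov,
\emph{A colorful quantitative Helly theorem for volume},
arXiv:2609.25671 (2026).

\bibitem{IN22}
G.~Ivanov and M.~Nasz\'odi,
\emph{A quantitative Helly-type theorem: containment in a homothet},
SIAM J. Discrete Math. \textbf{36} (2022), 951--957.

\bibitem{J48}
F.~John,
\emph{Extremum problems with inequalities as subsidiary conditions},
in: Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, 1948, 187--204.

\bibitem{N16}
M.~Nasz\'odi,
\emph{Proof of a conjecture of B\'ar\'any, Katchalski and Pach},
Discrete Comput. Geom. \textbf{55} (2016), 243--248.

\end{thebibliography}

\end{document}
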